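\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide,esint}
\usepackage[british]{babel}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Sn{\mathbb{S}^n}
\def\Vol{{\rm Vol}\,}
\def\xb{\overline{X}}
\def\Hk{{\mathcal H}^k}

\begin{document}
\title[A short proof of spectral pinching for hypersurfaces]{A short proof of spectral pinching for hypersurfaces with small extrinsic radius or large $\lambda_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubry, Grosjean and Roth showed that a closed Euclidean hypersurface which nearly achieves equality in the Reilly or Hasanis--Koutroufiotis inequality, and whose mean curvature is bounded in $L^q$, carries an approximate copy of the spectrum of a round sphere and lies close to that sphere. We give a short proof, which compares the two Laplacians at points having the same tangent plane. It needs no Sobolev inequality, no Moser iteration and no induction on the degree of spherical harmonics. The spectral estimate comes with the optimal exponent $1/2$ and with constants that depend only on the dimension.
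\end{abstract}

\maketitle

\section{Introduction}

When the round sphere is the only extremal of a geometric inequality, one may ask which of its features persist near equality. Under the assumption ${\rm Ric}\geqslant n-1$, for instance, a manifold with enough eigenvalues near $n$ is Gromov--Hausdorff close to $\Sn$ (see \cite{Pe,Au}). This note deals with the same question for Euclidean hypersurfaces. Its purpose is to give a simple proof of the main results of Aubry, Grosjean and Roth \cite{AGR}.

Consider an isometric immersion $X:M\to\R^{n+1}$ of a closed, connected manifold of dimension $n\geqslant2$. We write $\fint_M$ for the mean value over $M$, and we set $\|f\|_p^p=\fint_M|f|^p$ and $\xb=\fint_MX$. Let $H$ be the absolute value of the mean curvature, normalised to be $1$ on the unit sphere, and let $R_{ext}$ be the radius of the smallest ball containing $X(M)$. Then
\begin{equation}\label{three}
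\|H\|_2\|X-\xb\|_2\geqslant1,\qquad\|H\|_2R_{ext}\geqslant1,\qquad\lambda_1(M)\leqslant n\|H\|_2^2.
\end{equation}
The last two are known as the inequalities of Hasanis--Koutroufiotis \cite{HK} and Reilly \cite{Re}. In all three, only round spheres give equality. For $p\geqslant2$ and $\varepsilon\in(0,1)$, the corresponding pinching conditions are
\begin{align}
\|H\|_p\|X-\xb\|_2&\leqslant1+\varepsilon,\tag{$P_{p,\varepsilon}$}\\
\|H\|_pR_{ext}&\leqslant1+\varepsilon,\tag{$R_{p,\varepsilon}$}\\
n\|H\|_p^2&\leqslant(1+\varepsilon)\lambda_1(M).\tag{$\Lambda_{p,\varepsilon}$}
\end{align}
Each of them implies $(P_{2,\varepsilon})$ (see Section \ref{prel}), and this weakest condition is the one we assume.

Let $\mu_k=k(n+k-1)$ be the distinct eigenvalues of $\Sn$, let $m_k$ be their multiplicities, and put $\sigma_k=m_0+\cdots+m_k$. Eigenvalues of $M$ are always counted with multiplicity, and are written $0=\lambda_0(M)<\lambda_1(M)\leqslant\cdots$. The main theorem is the following.

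\begin{theorem}\label{main}
There is a constant $C=C(n)$ such that every $M$ satisfying $(P_{2,\varepsilon})$ has the following properties.
\begin{enumerate}
\item If $k\geqslant1$ and $C^k\sqrt\varepsilon\leqslant1$, then at least $m_k$ eigenvalues $\lambda$ of $M$ satisfy
$$\bigl|\lambda-\|H\|_2^2\mu_k\bigr|<C^k\sqrt\varepsilon\,\|H\|_2^2.$$
\item Put $\theta_j=\sqrt{\varepsilon m_j}\,C^j$, and let $k$ satisfy $2\sigma_kC^{2k}\leqslant\varepsilon^{-1/2}$. Then the intervals
$$I_j=\bigl[(1-\theta_j)\|H\|_2^2\mu_j,\ (1+\theta_j)\|H\|_2^2\mu_j\bigr],\qquad0\leqslant j\leqslant k,$$
are pairwise disjoint, each $I_j$ contains at least $m_j$ eigenvalues of $M$, and
$$\lambda_i(M)\leqslant(1+\theta_k)\|H\|_2^2\lambda_i(\Sn)\qquad\text{for }i<\sigma_k.$$
If in addition $\lambda_{\sigma_k}(M)\geqslant(1+\theta_k)\|H\|_2^2\mu_k$, then
$$\bigl|\lambda_i(M)-\|H\|_2^2\lambda_i(\Sn)\bigr|\leqslant\theta_k\|H\|_2^2\lambda_i(\Sn)\qquad\text{for }i<\sigma_k.$$
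\end{enumerate}
\end{theorem}

Part (2) contains \cite[Theorem 1.7]{AGR}. That theorem assumes $(P_{p,\varepsilon})$ with $p>2$ and $\Vol M\|H\|_q^n\leqslant A$ with $q>\max(n,4)$. Its constant depends on $p,q,n,A$, and it has a power $\varepsilon^{\alpha(q,n)}$ in place of $\sqrt\varepsilon$. Aubry and Grosjean \cite{AG1} later removed the curvature bound, with smaller powers of $\varepsilon$, and their Theorem 1.1 follows from part (1). Under $(P_{2,\varepsilon})$ the exponent $1/2$ cannot be improved (see Section \ref{example}).

The lemmas that prove Theorem \ref{main} also lead quickly to the other principal result of \cite{AGR}, on the shape of $M$. We write $B(x,r)$ for Euclidean balls and $S$ for the sphere of centre $\xb$ and radius $1/\|H\|_2$.

\begin{theorem}\label{shape}
Let $q>n$ and $A>0$. There is a constant $C=C(q,n,A)$ such that, whenever $M$ satisfies $(P_{2,\varepsilon})$ and $\Vol M\|H\|_q^n\leqslant A$,
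\begin{align}
\Bigl\||X-\xb|-\frac1{\|H\|_2}\Bigr\|_\infty&\leqslant\frac{C\varepsilon^{\frac1{n+2}}}{\|H\|_2},\label{radius}\\
\bigl\|H-\|H\|_2\bigr\|_r&\leqslant C\varepsilon^{\frac{q-r}{2r(q-1)}}\|H\|_2\qquad\text{for }1\leqslant r<q.\label{curv}
\end{align}
Furthermore, given $r,\eta>0$, there is $\varepsilon_0(n,r,\eta)>0$ such that $(P_{2,\varepsilon})$ with $\varepsilon\leqslant\varepsilon_0$ implies, without any bound on $\|H\|_q$, that
\begin{equation}\label{density}
\Bigl|\frac{\Vol X^{-1}(B)}{\Vol M}-\frac{\Vol(B\cap S)}{\Vol S}\Bigr|\leqslant\eta\,\frac{\Vol(B\cap S)}{\Vol S}
\end{equation}
for every ball $B=B(x,r/\|H\|_2)$ with $x\in S$.
\end{theorem}

Here $\Vol X^{-1}(B)$ is the volume of $B\cap X(M)$ counted with multiplicity. Inequalities \eqref{radius} and \eqref{density} show that $X(M)$ is Hausdorff close to $S$. Theorem \ref{shape} contains \cite[Theorem 1.2]{AGR}, which extended results of Colbois and Grosjean \cite{CG} and of Roth \cite{Ro} for $q=\infty$. The curvature bound was removed from \eqref{density} in \cite{AG2}.

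\begin{remark}
We do not revisit the Lipschitz estimate under a bound on the second fundamental form, or the gluing constructions, of \cite{AGR}. Nor do we treat the qualitative Hausdorff convergence for $n-1<q\leqslant n$ obtained in \cite{AG2}.
\end{remark}

As in \cite{AGR,AG1}, our approximate eigenfunctions are harmonic polynomials $P$, and as in \cite{AG1} we truncate them. Most of the work in those papers goes into showing that $P$ has nearly the same $L^2$ norm on $M$ as on $S$. They do this by induction on the degree, using addition formulae for $P$, its gradient and its Hessian. They localise near $S$ by a Moser iteration \cite{AGR} or by a cut-off that shrinks with $\varepsilon$ \cite{AG1}.

Two observations make these steps unnecessary. Suppose that $S=\Sn$. First, we compare $M$ at a point with unit normal $\nu$ to the sphere \emph{at the point $\nu$}. The tangent planes agree, so the two Laplacians are given by the same expression, and the mean value inequality yields an approximate eigenvalue equation. A fixed cut-off is enough. Second, \emph{integrating this equation} shows that every spherical harmonic of positive degree, evaluated at $\nu$, has small mean on $M$. Since $P^2$ is a finite sum of spherical harmonics, the comparison of norms follows at once. So does \eqref{density}, by the argument of Weyl's equidistribution criterion. Recognising a measure through an approximate integration by parts identity is also the principle of Stein's method; see \cite{Se} for its use in other stability problems.

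The note is organised as follows. Section \ref{prel} recalls two classical formulae. In Section \ref{gauss} we show that $X$ is close to $\nu$ in $L^2$, and Section \ref{harm} carries out the two observations above. Theorem \ref{main} is proved in Section \ref{pmain}, and Theorem \ref{shape} in Sections \ref{pdens} and \ref{prad}. Section \ref{example} shows that the exponent in Theorem \ref{main} is sharp. A symbol such as $C(n)$ or $C(q,n,A)$ denotes a positive constant, not always the same, that depends only on the listed quantities.

\section{Preliminaries}\label{prel}

\subsection{Two formulae}

Laplacians are taken with nonnegative spectrum. We write $\Delta$ for the Laplacian of $M$, and $\Delta^0$ and $\nabla^0d$ for the Euclidean Laplacian and Hessian. At each point of $M$ we choose the unit normal $\nu$ so that $\Delta X=nH\nu$, making any measurable choice where $H=0$. The map $\nu:M\to\Sn$ will never be differentiated.

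For a smooth function $F$ on $\R^{n+1}$, the chain rule gives
\begin{equation}\label{lap}
\Delta(F\circ X)=nH\,d_XF(\nu)+\Delta^0F(X)+\nabla^0d_XF(\nu,\nu).
\end{equation}
In particular $\frac12\Delta|X-y|^2=n\langle H\nu,X-y\rangle-n$ for every $y\in\R^{n+1}$. Multiplying by $f\in C^\infty(M)$ and integrating by parts, we obtain
\begin{equation}\label{mink}
\int_M\bigl\langle\nabla f,(X-y)^\top\bigr\rangle=n\int_Mf\,\bigl(\langle H\nu,X-y\rangle-1\bigr),
\end{equation}
where $\top$ denotes the tangential part.

\subsection{The pinching conditions}

For $f=1$, Formula \eqref{mink} is the Hsiung--Minkowski identity $\fint_M\langle H\nu,X-y\rangle=1$, and the first inequality in \eqref{three} follows by Cauchy--Schwarz. Since $\xb$ minimises $y\mapsto\|X-y\|_2$, we have $\|X-\xb\|_2\leqslant R_{ext}$. The Poincar\'e inequality for the coordinates of $X$ gives $\lambda_1(M)\|X-\xb\|_2^2\leqslant n$. These two bounds prove the rest of \eqref{three}. Together with $\|H\|_2\leqslant\|H\|_p$, they also show that each pinching condition implies $(P_{2,\varepsilon})$.

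\subsection{Normalisation}

Both theorems are invariant under translations and dilations. In Sections \ref{gauss} to \ref{prad} we therefore assume that
$$\xb=0,\qquad\|H\|_2=1,\qquad\|X\|_2\leqslant1+\varepsilon,$$
so that $S=\Sn$. We also fix a smooth nonincreasing function $\psi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\section{The position vector and the normal}\label{gauss}

\begin{lemma}\label{close}
We have $\bigl\||X|-1\bigr\|_2\leqslant4\sqrt\varepsilon$, $\ \|H-1\|_2\leqslant6\sqrt\varepsilon$ and $\|X-\nu\|_2\leqslant8\sqrt\varepsilon$.
\end{lemma}

\begin{proof}
Put $W=H\nu-X$. Then $|X^\top|\leqslant|W|$ and, as in \cite{AGR}, the Hsiung--Minkowski identity gives $\|W\|_2^2=\|X\|_2^2-1\leqslant4\varepsilon$.

Let $t=|X|^2$, and apply \eqref{mink} with $y=0$ and $f=\frac{t-1}{t+1}$. We have $\nabla f=\frac{4X^\top}{(t+1)^2}$, $\langle H\nu,X\rangle=t+\langle W,X\rangle$ and $|fX|^2\leqslant\frac{(t-1)^2}{t+1}$. Hence
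$$J:=\fint_M\frac{(t-1)^2}{t+1}=\fint_M\Bigl(\frac{4|X^\top|^2}{n(t+1)^2}-\langle W,fX\rangle\Bigr)\leqslant2\|W\|_2^2+\|W\|_2\sqrt J,$$
and so $\sqrt J\leqslant2\|W\|_2$. The first estimate follows, because $(\sqrt t-1)^2\leqslant\frac{(t-1)^2}{t+1}$. The other two follow from $|H-1|\leqslant|W|+\bigl||X|-1\bigr|$ and $|X-\nu|\leqslant|W|+|H-1|$.
\end{proof}

\begin{remark}
This is a quantitative version of the argument by which Grosjean, Lemenant and Mougenot \cite{GLM} show that $|X|$ is constant when $W=0$. It replaces the separate treatment of the three pinching conditions in \cite[Lemma 3.2]{AG1}.
\end{remark}

\section{Harmonic polynomials}\label{harm}

Let $\Hk$ be the space of harmonic polynomials on $\R^{n+1}$ that are homogeneous of degree $k$, with the norm $\|P\|_{\Sn}^2=\fint_{\Sn}P^2$. We use two classical facts (see \cite{ABR,BGM}). Restriction to $\Sn$ identifies $\Hk$ with the eigenspace of $\mu_k$. And every polynomial of degree at most $d$ agrees on $\Sn$ with an element of the orthogonal sum ${\mathcal H}^0\oplus\cdots\oplus{\mathcal H}^d$.

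To $P\in\Hk$ we associate the smooth function $u_P=\psi(|X|)P(X)$ on $M$.

\begin{lemma}\label{key}
There is $K=K(n)\geqslant1$ such that, for $k\geqslant1$ and $P\in\Hk$, we have $\sup_{\Sn}|P|\leqslant K^k\|P\|_{\Sn}$ and
\begin{equation}\label{quasi}
\|u_P-P(\nu)\|_2+\|\Delta u_P-\mu_kP(\nu)\|_2\leqslant K^k\sqrt\varepsilon\,\|P\|_{\Sn}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F(x)=\psi(|x|)P(x)$. By the interior derivative estimates for harmonic functions, and by homogeneity,
$$\|F\|_{C^3(\R^{n+1})}\leqslant C(n)\|P\|_{C^3(B(0,2))}\leqslant C(n)\|P\|_{L^2(B(0,3))}\leqslant C(n)3^k\|P\|_{\Sn}.$$
Since $F=P$ on $\Sn$, this gives the first assertion. Now write Formula \eqref{lap} at a point of $M$, and then for the hypersurface $\Sn$ at the point $\nu$:
\begin{align*}
\Delta u_P&=nH\,d_XF(\nu)+\Delta^0F(X)+\nabla^0d_XF(\nu,\nu),\\
\mu_kP(\nu)&=n\,d_\nu F(\nu)+\Delta^0F(\nu)+\nabla^0d_\nu F(\nu,\nu).
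\end{align*}
One passes from the first line to the second by replacing $H$ with $1$, and then the base point $X$ with $\nu$. Moreover $u_P-P(\nu)=F(X)-F(\nu)$. The mean value inequality therefore gives, everywhere on $M$,
$$|u_P-P(\nu)|+|\Delta u_P-\mu_kP(\nu)|\leqslant C(n)\|F\|_{C^3(\R^{n+1})}\bigl(|H-1|+|X-\nu|\bigr).$$
Take $L^2$ norms and apply Lemma \ref{close}.
\end{proof}

\begin{lemma}\label{mean}
For $k\geqslant1$ and $P\in\Hk$, we have
\begin{align}
\Bigl|\fint_MP(\nu)\Bigr|&\leqslant K^k\sqrt\varepsilon\,\|P\|_{\Sn},\label{weyl}\\
\bigl|\|P(\nu)\|_2^2-\|P\|_{\Sn}^2\bigr|&\leqslant2kK^{3k}\sqrt\varepsilon\,\|P\|_{\Sn}^2.\label{norm}
\end{align}
\end{lemma}

\begin{proof}
Since $\fint_M\Delta u_P=0$ and $\mu_k\geqslant1$, Inequality \eqref{weyl} follows from \eqref{quasi}. For \eqref{norm}, assume that $\|P\|_{\Sn}=1$. On $\Sn$ we can write $P^2=1+Q_1+\cdots+Q_{2k}$ with $Q_j\in{\mathcal H}^j$. By orthogonality, $\|Q_j\|_{\Sn}\leqslant\|P^2\|_{\Sn}\leqslant\sup_{\Sn}|P|\leqslant K^k$. It remains to apply \eqref{weyl} to each $Q_j$.
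\end{proof}

\section{Proof of Theorem \ref{main}}\label{pmain}

Fix $C=C(n)$ such that $C^k\geqslant8\mu_kK^{3k}$ for all $k\geqslant1$.

\subsection{Proof of part (1)}

Suppose that $C^k\sqrt\varepsilon\leqslant1$, so that $2kK^{3k}\sqrt\varepsilon\leqslant\frac14$. Let $P\in\Hk$ with $\|P\|_{\Sn}=1$. By \eqref{norm} we have $\|P(\nu)\|_2\geqslant\frac34$, and then $\|u_P\|_2\geqslant\frac12$ by \eqref{quasi}. Thus the linear map $P\mapsto u_P$ is injective. Using \eqref{quasi} again,
$$\|\Delta u_P-\mu_ku_P\|_2\leqslant\mu_kK^k\sqrt\varepsilon<C^k\sqrt\varepsilon\,\|u_P\|_2.$$
If fewer than $m_k$ eigenvalues satisfied $|\lambda-\mu_k|<C^k\sqrt\varepsilon$, we could choose $P$ so that $u_P$ is orthogonal to all the corresponding eigenfunctions. Expanding $u_P$ in an eigenbasis would then give $\|\Delta u_P-\mu_ku_P\|_2\geqslant C^k\sqrt\varepsilon\,\|u_P\|_2$, a contradiction.

\subsection{Proof of part (2)}

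This is a matter of counting. The case $k=0$ is trivial, so let $k\geqslant1$. The interval $I_0=\{0\}$ contains $\lambda_0(M)$. For $1\leqslant j\leqslant k$, part (1) places at least $m_j$ eigenvalues in the interior of $I_j$. Since $m_j$ increases with $j$, we have $\theta_0\leqslant\cdots\leqslant\theta_k\leqslant\frac1{2C^k}<\frac1{2k}$. Hence
$$\theta_{j-1}\mu_{j-1}+\theta_j\mu_j<\frac{\mu_j}j=n+j-1\leqslant\mu_j-\mu_{j-1},$$
and the intervals are disjoint.

It follows that $I_0\cup\cdots\cup I_j$ contains at least $\sigma_j$ eigenvalues. If $\lambda_i(\Sn)=\mu_j$ with $j\leqslant k$, then $i<\sigma_j$, and so $\lambda_i(M)\leqslant(1+\theta_j)\mu_j\leqslant(1+\theta_k)\lambda_i(\Sn)$. Finally, suppose that $\lambda_{\sigma_k}(M)\geqslant(1+\theta_k)\mu_k$. The $\sigma_k$ eigenvalues found above are strictly smaller than this number, so they are exactly $\lambda_0(M),\ldots,\lambda_{\sigma_k-1}(M)$. Thus $\lambda_i(M)\in I_j$ whenever $\lambda_i(\Sn)=\mu_j$ with $j\leqslant k$, which gives the last assertion.\qed

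\section{Proof of Inequality \eqref{density}}\label{pdens}

If no suitable $\varepsilon_0$ exists, then \eqref{density} fails for a sequence of normalised hypersurfaces $M_j$ satisfying $(P_{2,\varepsilon_j})$ with $\varepsilon_j\to0$. After rotating them, we may assume that it fails for the same ball $B=B(x,r)$.

By \eqref{weyl}, $\fint_{M_j}f(\nu_j)\to\fint_{\Sn}f$ for every polynomial $f$, and hence for every continuous $f$ by the Weierstrass theorem. By Lemma \ref{close}, it follows that $\fint_{M_j}f(X_j)\to\fint_{\Sn}f$ for every bounded Lipschitz function $f$ on $\R^{n+1}$. In other words, the images under $X_j$ of the normalised volume measures converge weakly to the uniform probability measure on $\Sn$. The latter gives no mass to $\partial B$, so
$$\frac{\Vol X_j^{-1}(B)}{\Vol M_j}\longrightarrow\frac{\Vol(B\cap\Sn)}{\Vol\Sn}>0.$$
Hence \eqref{density} holds for large $j$, a contradiction.\qed

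\section{Proof of Inequalities \eqref{radius} and \eqref{curv}}\label{prad}

Put $v=\Vol M$, and assume that $v\|H\|_q^n\leqslant A$ with $q>n$. To pass from Lemma \ref{close} to a uniform estimate, we only need a lower bound on the volume of balls. Bounds of this kind have been used for pinching problems in \cite{AG2,HX}. Ours is the classical monotonicity inequality (see \cite{Al} and \cite[Section 17]{Si}), whose proof we include.

\begin{lemma}\label{balls}
There is $c=c(q,n,A)>0$ such that $c\leqslant v\leqslant A$ and
$$\Vol X^{-1}\bigl(B(y,2s)\bigr)\geqslant c\min(s^n,1)\qquad\text{for all }y\in X(M)\text{ and }s>0.$$
\end{lemma}

\begin{proof}
We have $v\leqslant A$ because $\|H\|_q\geqslant\|H\|_2=1$. Let $\rho=|X-y|$, $f=\psi(\rho/s)$, $V(s)=\int_Mf$ and $D(s)=s^{-n}V(s)$. The function $V$ is smooth, positive, nondecreasing and at most $\Vol X^{-1}(B(y,2s))$. Also $\liminf_{s\to0}D(s)\geqslant\omega_n$, the volume of the unit ball of $\R^n$.

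Since $\psi'\leqslant0$, we have $\langle\nabla f,(X-y)^\top\rangle\geqslant\frac\rho s\psi'(\frac\rho s)$, and the right side has integral $-sV'(s)$. So \eqref{mink} gives $nV-sV'\leqslant2ns\int_MfH$, that is,
\begin{equation}\label{mono}
D'(s)\geqslant-2ns^{-n}\int_MfH.
\end{equation}
By H\"older's inequality, $\int_MfH\leqslant A^{\frac1n}v^{\frac1q-\frac1n}V^{1-\frac1q}$. Therefore $(D^{\frac1q})'\geqslant-\frac{2n}qA^{\frac1n}v^{\frac1q-\frac1n}s^{-\frac nq}$, and integration from $0$ yields
$$D(s)^{\frac1q}\geqslant\omega_n^{\frac1q}-\frac{2nA^{\frac1n}}{q-n}\Bigl(\frac s{v^{1/n}}\Bigr)^{1-\frac nq}.$$
Hence there is $a=a(q,n,A)>0$ such that $D(s)\geqslant\omega_n/2$ for $s\leqslant s_0:=av^{1/n}$. Consequently $V(s)\geqslant\frac{\omega_n}2\min(s,s_0)^n$ for all $s>0$.

It remains to bound $v$, and hence $s_0$, from below. Insert $\int_MfH\leqslant v$ in \eqref{mono} and integrate over $[s_0,\infty)$. As $D$ tends to $0$ at infinity, we find
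\[\frac{\omega_n}2\leqslant D(s_0)\leqslant\frac{2n}{n-1}\,v\,s_0^{1-n}\leqslant4a^{1-n}v^{\frac1n}.\qedhere\]
\end{proof}

Let $y\in X(M)$ with $d=\bigl||y|-1\bigr|>0$. On $X^{-1}(B(y,d/2))$ we have $\bigl||X|-1\bigr|\geqslant d/2$. Lemmas \ref{balls} and \ref{close} then give
$$c\,\frac{d^2}4\min\Bigl(\frac{d^n}{4^n},1\Bigr)\leqslant v\,\bigl\||X|-1\bigr\|_2^2\leqslant16A\varepsilon.$$
Since $\varepsilon<1$, we conclude that $d\leqslant C(q,n,A)\varepsilon^{\frac1{n+2}}$, which is \eqref{radius}.

The same two lemmas give $\|H-1\|_1\leqslant6\sqrt\varepsilon$ and $\|H-1\|_q\leqslant1+(A/c)^{1/n}$. Inequality \eqref{curv} now follows from H\"older's inequality $\|H-1\|_r\leqslant\|H-1\|_1^\tau\|H-1\|_q^{1-\tau}$, where $\tau=\frac{q-r}{r(q-1)}$. This completes the proof of Theorem \ref{shape}.\qed

\section{An example}\label{example}

For small $t>0$, let $M_t$ be the ellipsoid centred at $0$ with semi-axes $1+t,1-t,1,\ldots,1$. Parametrise it linearly by $\xi\in\Sn$, and put $Q=\xi_1^2-\xi_2^2$. Up to $O(t^2)$, the volume element is $(1-tQ)\,d\xi$, and the first coordinates of $X$ and $\nu$ are $X_1=(1+t)\xi_1$ and $\nu_1=(1-t+tQ)\xi_1$. We have $\fint_{\Sn}Q=0$, $\fint_{\Sn}\xi_1^2=\frac1{n+1}$ and $\fint_{\Sn}Q\xi_1^2=\frac2{(n+1)(n+3)}$. With $b=\frac{2(n+2)}{n+3}$, the Rayleigh quotient of $X_1$ gives
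$$\lambda_1(M_t)\leqslant\frac{\fint_{M_t}(1-\nu_1^2)}{\fint_{M_t}X_1^2}=\frac{n+bt}{1+bt}+O(t^2)=n-(n-1)bt+O(t^2).$$
On the other hand, $\|H\|_2\|X\|_2$ is a smooth function of $t\in(-1,1)$ which takes its minimum value $1$ at $t=0$. So $M_t$ satisfies $(P_{2,\varepsilon})$ with $\varepsilon=O(t^2)$. Since $\|X\|_2=1+O(t^2)$, we also have $\|H\|_2=1+O(t^2)$.

As $t\to0$, the only eigenvalues of $M_t$ near $\mu_1=n$ are the $m_1$ eigenvalues $\lambda_1,\ldots,\lambda_{n+1}$. The distance from the first of them to $\|H\|_2^2\mu_1$ is at least a constant multiple of $\sqrt\varepsilon$. Thus no higher power of $\varepsilon$ is possible in Theorem \ref{main}, even for $k=1$.

\end{document}
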